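\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\HHH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
When the order of a finite linear group $G$ is invertible in the ground field, the orbifold Hochschild--Kostant--Rosenberg (HKR) theorem expresses the Hochschild cohomology of $S(V)\#G$ in terms of fixed spaces. We determine exactly when this theorem survives in a characteristic $p$ dividing $|G|$: one class in a second Ext group must vanish for each element of $G$. For groups with cyclic Sylow $p$-subgroups, for permutation groups, and for all groups when $p=2$, the condition says that no element of order $p$ has a Jordan block of size $p$. The theorem holds in dimension two for odd $p$ and fails in dimension three for every $p$. The spectral sequence that measures its failure has differentials of unbounded length. We also compute the Hochschild cohomology for the permutation action of the symmetric group in every positive characteristic.
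\end{abstract}

\title[Modular skew group algebras]{Hochschild cohomology of modular skew group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a vector space $V$ over a field $k$. Deforming the skew group algebra $S(V)\#G$ produces graded Hecke algebras~\cite{Drinfeld} and symplectic reflection algebras~\cite{EtingofGinzburg}. A search for such deformations usually starts from Hochschild cohomology, which lists the first-order candidates and contains the obstructions to lifting them.

If $|G|$ is invertible in $k$, this cohomology is well understood. Farinati~\cite{Farinati} and Ginzburg and Kaledin~\cite{GinzburgKaledin} wrote it as a sum, over conjugacy classes, of centralizer invariants in spaces of polyvector fields on fixed loci. Arinkin, C\u{a}ld\u{a}raru, and Hablicsek~\cite{ACH} explained the formula as an orbifold version of the HKR theorem: derived fixed loci are equivariantly formal. Their result has been extended to derived Deligne--Mumford stacks in characteristic zero~\cite{FPSS}, and the case of symmetric quotients is worked out in~\cite{BFK}.

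Much less is known in the modular case, when the characteristic $p$ divides $|G|$. Invariants must then be replaced by group cohomology, and one is left with the spectral sequence
\begin{equation}\label{eq:ss}
E_2^{i,j}=H^i\bigl(G,\HH^j(S(V),S(V)\#G)\bigr)\Longrightarrow \HH^{i+j}(S(V)\#G)
\end{equation}
of \c{S}tefan~\cite{Stefan} (see also~\cite{Negron}). Shepler and Witherspoon study modular deformations through Poincar\'e--Birkhoff--Witt conditions~\cite{SWmodular,SWtwists}, and Lawson and Shepler~\cite{LawsonShepler} compute the part of $\HH^2$ that governs graded deformations when $G$ is cyclic. To our knowledge, it has not been determined for which modular actions the orbifold HKR theorem remains true, or how far~\eqref{eq:ss} can be from degenerating. We answer these two questions here.

For $g\in G$, write $Z(g)$ for the centralizer, and write $V^g$ and $V_g$ for the kernel and cokernel of $1-g$. The exact sequence
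\[
0\longrightarrow V^g\longrightarrow V\xrightarrow{\;1-g\;}V\longrightarrow V_g\longrightarrow0
\]
defines a class $\eps_g\in\Ext^2_{kZ(g)}(V_g,V^g)$. Our first result, Theorem~\ref{thm:criterion}, says that these classes are the only obstructions. The HKR property is defined in Definition~\ref{def:HKR}.

\begin{theorem*}
A finite group $G\leq\GL(V)$ has the HKR property if and only if $\eps_g=0$ for all $g\in G$. In that case, with $n=\dim V$ and $g$ running over conjugacy class representatives,
\[
\HH^m(S(V)\#G)\cong\bigoplus_{g}\bigoplus_{i+j=m}
H^i\bigl(Z(g),\,S(V_g)\otimes\Wedge^{n-j}V^g\otimes{\det}^{-1}\bigr).
\]
\end{theorem*}

Theorems~\ref{thm:jordan}, \ref{thm:dimension}, and~\ref{thm:long} make the criterion explicit and measure its failure.

\begin{theorem*}
Let $k$ have characteristic $p>0$.
\begin{enumerate}
\item Suppose that $G$ has cyclic Sylow $p$-subgroups, or that $G$ permutes a basis of $V$, or that $p=2$. Then~\eqref{eq:ss} degenerates at $E_2$ if and only if no element of order $p$ has a Jordan block of size $p$.
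\item For odd $p$, the sequence~\eqref{eq:ss} degenerates whenever $\dim V\leq2$. For every $p$, it fails to degenerate for some group with $\dim V=3$.
\item There is no bound on the length of a nonzero differential, even for elementary abelian $p$-groups.
\end{enumerate}
\end{theorem*}

Part (2) contrasts with the situation for smooth proper schemes. There the HKR spectral sequence degenerates in dimension at most $p$~\cite{AntieauVezzosi}, and the counterexamples of Antieau, Bhatt, and Mathew~\cite{ABM} have dimension growing with $p$. Symmetric groups fall on the negative side of part (1), but their cohomology can still be computed in all degrees. We present the answer in Section~\ref{sec:symmetric}.

In Section~\ref{sec:cohomology} we express the cohomology through the Koszul complexes of the maps $1-g$. Section~\ref{sec:reduction} collects reduction techniques. The main theorems are proved in Section~\ref{sec:main}, using computations deferred to Section~\ref{sec:computations}. Controlling the formality of a derived intersection by a linear extension class is an idea that we take from~\cite{ACH}. For a single cyclic permutation, the differential we find is an instance of the relation between cyclic group actions and the Connes operator, which is familiar from cyclic homology (see~\cite{Kaledin}).

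One point remains open. For an arbitrary group, we show that the vanishing of all $\eps_g$ is equivalent to degeneration with coefficients twisted by every $G$-module. Outside the classes in part (1), we do not decide whether degeneration of the untwisted sequence~\eqref{eq:ss} alone forces this vanishing.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $k$ is a field of characteristic $p>0$, the space $V$ has dimension $n$, and $G$ is a finite subgroup of $\GL(V)$. We write $\det$ for the module $\Wedge^nV$. Tensor products are over $k$, and complexes are graded cohomologically.

\subsection*{Skew group algebras}
Put $S=S(V)$. The algebra $A=S\#G$ is $S\otimes kG$ with product $(sg)(s'h)=s\,({}^gs')\,gh$. A finite-dimensional $kG$-module $M$ gives an $A$-bimodule $A_M=S\otimes M\otimes kG$, with
\[
(s_1g_1)\,(s\otimes m\otimes h)\,(s_2g_2)=s_1({}^{g_1}s)({}^{g_1h}s_2)\otimes g_1m\otimes g_1hg_2 .
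\]
For the trivial module, $A_k=A$.

\subsection*{Hypercohomology}
Let $Z$ be a finite group and $K$ a bounded complex of $kZ$-modules. We call $K$ \textbf{formal} if it is isomorphic, in the derived category of $kZ$, to its cohomology with zero differential. We use the following standard properties of the spectral sequence
\[
E_2^{i,j}=H^i(Z,H^jK)\Longrightarrow\HHH^{i+j}(Z,K).
\]
\begin{enumerate}
\item[(H1)] It is natural in $K$ and for restriction to subgroups. It degenerates at $E_2$ if $K$ is formal.
\item[(H2)] Up to sign, $d_2$ on the row $j$ is the Yoneda product with the class in $\Ext^2_{kZ}(H^jK,H^{j-1}K)$ defined by the truncation of $K$ to degrees $j-1$ and $j$. This class vanishes if $K$ is formal. The converse holds if $K$ has no cohomology in other degrees.
\item[(H3)] An element of $E_2^{0,j}$ is killed by every differential if and only if it comes from $\HHH^j(Z,K)$.
\item[(H4)] If $K$ is a graded-commutative differential graded algebra on which $Z$ acts by automorphisms, then the pages are graded-commutative algebras and the differentials are derivations.
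\end{enumerate}

\subsection*{Two-term complexes}
Given a map $\partial:F\to E$ of finite-dimensional $kZ$-modules, let $C=[F\to E]$ be the complex with $F$ in degree $-1$ and $E$ in degree $0$. Put $W=\ker\partial$ and $U=\coker\partial$. Let
\[
\eps(C)\in\Ext^2_{kZ}(U,W)
\]
be the class of $0\to W\to F\to E\to U\to0$. By the Yoneda description of $\Ext^2$, we have $\eps(C)=0$ exactly when $C$ is joined to $[W\xrightarrow{0}U]$ by a chain of quasi-isomorphisms of two-term complexes inducing the identity on $W$ and $U$.

The \textbf{Koszul complex} of $C$ is the algebra $\Kos(C)=S(E)\otimes\Wedge F$, with $\Wedge^mF$ in degree $-m$ and with differential the derivation that extends $\partial$. It is the direct sum of the subcomplexes
\[
\Kos^d(C)=\bigoplus_{m}S^{d-m}(E)\otimes\Wedge^mF ,
\]
and we call $d$ the \textbf{weight}. Note that $\Kos^1(C)=C$.

\section{Cohomology for symmetric groups}\label{sec:symmetric}

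Let $S_n$ permute a basis $e_1,\dots,e_n$ of $V$. Hochschild cohomology is graded by weight, where a class of internal degree $d-n$ has weight $d$. In Poincar\'e series, $t$ records cohomological degree and $w$ records weight.

For $m\geq1$, put $h_m=1/(1-t)$ if $p$ divides $m$, and $h_m=1$ otherwise. Let $M_m=0$ if $m$ is even and $p$ is odd. In all other cases, let $M_m$ be a bigraded vector space with Poincar\'e series
\begin{equation}\label{eq:Mm}
t^m h_m+(t^{m-1}+t^m)\Bigl(\sum_{d\geq1,\ p\nmid d}w^d+h_m\sum_{d\geq1,\ p\mid d}w^d\Bigr).
\end{equation}

\begin{theorem}\label{thm:symmetric}
There is an isomorphism of bigraded vector spaces
\[
\HH^\bullet(S(V)\#S_n)\cong\bigoplus_{n_1+2n_2+3n_3+\cdots=n}\ \bigotimes_{m\geq1}H^\bullet\bigl(S_{n_m},M_m^{\otimes n_m}\bigr).
\]
Here $S_{n_m}$ permutes the tensor factors with the Koszul sign rule, and the degree of a class is its group cohomological degree plus the degree of its coefficient.
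\end{theorem}

The proof is given at the end of Section~\ref{sec:main}. The summand indexed by $(n_1,n_2,\dots)$ is the contribution of the permutations with $n_m$ cycles of length $m$. When $p\mid m$, the $E_2$ page treats all positive weights of $M_m$ alike. Formula~\eqref{eq:Mm} shows that the true answer depends on the weight modulo $p$.

\begin{example}
Let $n=p=3$. The transpositions contribute nothing, and the $3$-cycles contribute $M_3$. In each degree at least $4$ and each weight $d\geq1$, the $3$-cycle part of the $E_2$ page has dimension two. The corresponding part of $\HH^\bullet(S(V)\#S_3)$ has dimension two if $3\mid d$, and is zero otherwise.
\end{example}

\begin{example}
Let $n=p=2$ and let $g$ be the transposition. For each $d\geq0$, the cochain $e_1\wedge e_2\mapsto e_1^d\,g$ defines a $G$-invariant class in $\HH^2(S,A)$. By Lemma~\ref{lem:polarization} and Lemma~\ref{lem:cyclic}, its image under $d_2$ is $d$ times a nonzero class, and no longer differential is possible. Thus it is the restriction of a class in $\HH^2(A)$ exactly when $d$ is even. In particular, no deformation of $A$ over $k[\tau]/(\tau^2)$ contains lifts of $e_1,e_2$ with
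\[
e_1e_2-e_2e_1=\tau\,e_1g,
\]
even if the group relations and the action are also allowed to deform. In the nonmodular case, every invariant class extends.
\end{example}

\section{Koszul complexes and Hochschild cohomology}\label{sec:cohomology}

We first record the cohomology of a Koszul complex. We then identify the complexes that compute $\HH^\bullet(A)$.

\begin{lemma}\label{lem:koszul}
There is a natural isomorphism $H^{-m}\Kos(C)\cong S(U)\otimes\Wedge^mW$. Consequently $\Kos$ takes quasi-isomorphisms of two-term complexes to quasi-isomorphisms.
\end{lemma}

\begin{proof}
We have $H^0\Kos(C)=S(U)$, and the elements of $W$ are cycles of square zero. Multiplication therefore gives a natural map $S(U)\otimes\Wedge W\to H^\bullet\Kos(C)$. Its bijectivity can be checked after forgetting the group. Over $k$, the complex $C$ is the direct sum of $[W\xrightarrow{0}U]$ and a complex $[B\xrightarrow{1}B]$. The functor $\Kos$ takes direct sums to tensor products, and $\Kos[B\xrightarrow{1}B]$ is the Koszul resolution of $k$.
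\end{proof}

For $g\in G$, let
\[
C_g=[V\xrightarrow{1-g}V],
\]
a complex of $kZ(g)$-modules with $\eps(C_g)=\eps_g$. Let $v_1,\dots,v_n$ be a basis of $V$. Let $K_g$ be the complex $S\otimes\Wedge^\bullet V^*$ whose differential is left multiplication by $\sum_i(v_i-{}^gv_i)\otimes v_i^*$. The isomorphisms $\Wedge^jV^*\cong\Wedge^{n-j}V\otimes\det^{-1}$, taken with suitable signs, give an isomorphism of complexes of $kZ(g)$-modules
\begin{equation}\label{eq:Kg}
K_g\cong\Kos(C_g)\otimes{\det}^{-1}[-n].
\end{equation}
Lemma~\ref{lem:koszul} now yields
\begin{equation}\label{eq:HKg}
H^jK_g\cong S(V_g)\otimes\Wedge^{n-j}V^g\otimes{\det}^{-1}.
\end{equation}

The next statement is standard. We include its proof to fix the identifications.

\begin{proposition}\label{prop:decomposition}
For every finite-dimensional $kG$-module $M$,
\[
\HH^\bullet(A,A_M)\cong\bigoplus_g\HHH^\bullet(Z(g),K_g\otimes M),
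\]
where $g$ runs over conjugacy class representatives. For $M=k$, the sum of the hypercohomology spectral sequences is~\eqref{eq:ss}.
\end{proposition}

\begin{proof}
Let $\Delta=\bigoplus_gSg\otimes Sg^{-1}$. This is a subalgebra of $A^e$ isomorphic to $S^e\#G$. The algebra $A^e$ is free over $\Delta$, and $A\cong A^e\otimes_\Delta S$. Hence $\HH^\bullet(A,A_M)\cong\Ext^\bullet_\Delta(S,A_M)$.

The bimodule Koszul resolution $S\otimes\Wedge^\bullet V\otimes S$ of $S$ is a complex of $\Delta$-modules that are free over $S^e$. Its tensor product with a projective resolution of $k$ over $kG$ is a projective resolution of $S$ over $\Delta$. Therefore
\[
\Ext^\bullet_\Delta(S,A_M)\cong\HHH^\bullet\bigl(G,\Hom_k(\Wedge^\bullet V,A_M)\bigr).
\]
The complex of coefficients computes $\HH^\bullet(S,A_M)$. It equals $\bigoplus_{g\in G}K_g\otimes M$, with $G$ permuting the summands by conjugation. Now apply Shapiro's lemma.
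\end{proof}

\begin{definition}\label{def:HKR}
The group $G\leq\GL(V)$ has the \textbf{HKR property} if $K_g$ is formal as a complex of $kZ(g)$-modules for every $g\in G$.
\end{definition}

The algebra $\Kos(C_g)$ is the ring of functions on the derived fixed locus of $g$. Definition~\ref{def:HKR} thus asks for the equivariant formality that underlies the orbifold HKR theorem of~\cite{ACH}. It holds automatically if $p\nmid|G|$. Since each weight of each total degree is finite-dimensional, \eqref{eq:ss} degenerates exactly when the formula in the first theorem of the introduction holds as an isomorphism of bigraded vector spaces.

\section{Notation and reduction techniques}\label{sec:reduction}

We keep the notation $C=[F\xrightarrow{\partial}E]$, $W$, and $U$ from Section~\ref{sec:preliminaries}.

\subsection*{Clearing an obstruction}
The first lemma turns the vanishing of $\eps(C)$ into the existence of a module.

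\begin{lemma}\label{lem:splice}
We have $\eps(C)=0$ if and only if there is a $kZ$-module $X$ containing $F$, together with an isomorphism $X/W\cong E$, such that the composite $F\to X\to X/W\cong E$ is $\partial$.
\end{lemma}

\begin{proof}
Put $B=\im\partial$, and consider the exact sequence
\[
\Ext^1_{kZ}(E,W)\longrightarrow\Ext^1_{kZ}(B,W)\longrightarrow\Ext^2_{kZ}(U,W).
\]
The second map sends the class of $0\to W\to F\to B\to0$ to $\pm\eps(C)$. So $\eps(C)$ vanishes exactly when this extension is the pullback of an extension $X$ of $E$ by $W$.
\end{proof}

\subsection*{Passing to unipotent elements}
Write $g=g_ug_s$, where $g_u$ and $g_s$ are powers of $g$ whose orders are a power of $p$ and prime to $p$, respectively.

\begin{lemma}\label{lem:sylow}
Let $P$ be a Sylow $p$-subgroup of $Z(g)$. Then $g_u\in P$. Moreover, $\eps_g=0$ if and only if the complex of $kP$-modules
\[
[V^{g_s}\xrightarrow{1-g_u}V^{g_s}]
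\]
has class zero.
\end{lemma}

\begin{proof}
The element $g_u$ is a central $p$-element of $Z(g)$, so it lies in $P$. We have $V=V^{g_s}\oplus(1-g_s)V$ as $kZ(g)$-modules. The map $1-g$ equals $1-g_u$ on the first summand and is invertible on the second. Finally, restriction from $Z(g)$ to $P$ is injective on Ext groups.
\end{proof}

\subsection*{The first differential}
Let $u_1,u_2,\dots$ be a basis of $U$. Let $\nabla:S^d(U)\to S^{d-1}(U)\otimes U$ be the polarization map, $\nabla f=\sum_i(\partial f/\partial u_i)\otimes u_i$.

\begin{lemma}\label{lem:polarization}
For $d\geq1$, there is a chain map of $kZ$-modules
\[
\Kos^d(C)\longrightarrow S^{d-1}(U)\otimes C
\]
that induces $\nabla$ on $H^0$ and the identity of $S^{d-1}(U)\otimes W$ on $H^{-1}$. Hence the truncation of $\Kos^d(C)$ to degrees $-1$ and $0$ has class $(1\otimes\eps(C))\circ\nabla$.
\end{lemma}

\begin{proof}
Write $f\mapsto\bar f$ for the projection $S(E)\to S(U)$, and let $y_1,y_2,\dots$ be a basis of $E$. Define the map by
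\[
f\longmapsto\sum_i\overline{\partial f/\partial y_i}\otimes y_i
\quad\text{in degree $0$},\qquad
f\otimes v\longmapsto\bar f\otimes v
\quad\text{in degree $-1$},
\]
and by zero in lower degrees. These maps are equivariant. For $v\in F$ we have $\overline{\partial v}=0$. By the product rule, $f\,\partial v$ is therefore sent to $\bar f\otimes\partial v$. For the same reason, every boundary in degree $-1$ is sent to zero. So we have a chain map, and its effect on cohomology is as stated. The last claim follows from naturality of the class in (H2).
\end{proof}

\subsection*{Wreath products}
The following is Nakaoka's argument~\cite{Nakaoka}, with coefficients in a complex.

\begin{lemma}\label{lem:wreath}
Let $K$ be a bounded complex of modules over a finite group $Z$, and put $M=\HHH^\bullet(Z,K)$. Then
\[
\HHH^\bullet(Z\wr S_r,K^{\otimes r})\cong H^\bullet(S_r,M^{\otimes r}).
\]
The isomorphism respects any additional grading on $K$.
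\end{lemma}

\begin{proof}
Let $P$ and $P'$ be resolutions of $k$ by finitely generated projective modules over $kZ$ and $kS_r$. Then $P'\otimes P^{\otimes r}$ is a projective resolution of $k$ over the wreath product. So the left side is the cohomology of
\[
\Hom_{S_r}\bigl(P',\Hom_Z(P,K)^{\otimes r}\bigr).
\]
Choosing homogeneous cocycle representatives gives a quasi-isomorphism $M\to\Hom_Z(P,K)$ of complexes of vector spaces. Its $r$-th tensor power is an $S_r$-equivariant quasi-isomorphism of complexes that are bounded below.
\end{proof}

\section{Degeneration of the spectral sequence}\label{sec:main}

\subsection*{The general criterion}

\begin{theorem}\label{thm:criterion}
The following conditions on a finite group $G\leq\GL(V)$ are equivalent.
\begin{enumerate}
\item[(a)] The group $G$ has the HKR property.
\item[(b)] For every finite-dimensional $kG$-module $M$, the spectral sequence converging to $\HH^\bullet(A,A_M)$ degenerates at $E_2$.
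\item[(c)] We have $\eps_g=0$ for every $g\in G$.
\end{enumerate}
When they hold,
\[
\HH^m(A)\cong\bigoplus_g\bigoplus_{i+j=m}H^i\bigl(Z(g),S(V_g)\otimes\Wedge^{n-j}V^g\otimes{\det}^{-1}\bigr),
\]
where $g$ runs over conjugacy class representatives.
\end{theorem}

\begin{proof}
If $K_g$ is formal, then so is $K_g\otimes M$. Thus (a) implies (b), by Proposition~\ref{prop:decomposition} and (H1).

Assume (b), fix $g$, and let $M$ be the $kG$-module induced from the $kZ(g)$-module $V_g^*\otimes\det$. The restriction of $M$ to $Z(g)$ has $V_g^*\otimes\det$ as a direct summand. By~\eqref{eq:Kg}, the weight one part of $K_g\otimes M$ then has $C_g\otimes V_g^*[-n]$ as a direct summand. By (H2), the differential $d_2$ sends the identity element of $(V_g\otimes V_g^*)^{Z(g)}$ to
\[
\pm\eps_g\in H^2(Z(g),V^g\otimes V_g^*)=\Ext^2_{kZ(g)}(V_g,V^g).
\]
So (b) implies (c).

Assume (c). Then $C_g$ is joined to $[V^g\xrightarrow{0}V_g]$ by a chain of quasi-isomorphisms of two-term complexes. By Lemma~\ref{lem:koszul}, applying $\Kos$ gives a chain of equivariant quasi-isomorphisms from $\Kos(C_g)$ to a complex with zero differential. By~\eqref{eq:Kg}, the complex $K_g$ is formal, which proves (a). The final formula follows from Proposition~\ref{prop:decomposition} and~\eqref{eq:HKg}.
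\end{proof}

\begin{remark}
The quasi-isomorphisms in the last step are algebra maps. So $\eps_g=0$ implies that the derived fixed locus $\Kos(C_g)$ is equivariantly formal as a differential graded algebra. The converse follows by taking the part of weight one and using (H2).
\end{remark}

\subsection*{Jordan blocks}

\begin{theorem}\label{thm:jordan}
Consider the following conditions.
\begin{enumerate}
\item[(a)] The group $G$ has the HKR property.
\item[(b)] The spectral sequence~\eqref{eq:ss} degenerates at $E_2$.
\item[(c)] No element of $G$ of order $p$ has a Jordan block of size $p$.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). All three are equivalent if $G$ has cyclic Sylow $p$-subgroups. If $p=2$, or if $G$ permutes a basis of $V$, all three are equivalent to $p\nmid|G|$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:criterion} shows that (a) implies (b), and Proposition~\ref{prop:freeblock} shows that (b) implies (c). If $p=2$ or $G$ permutes a basis, then every element of order $p$ has a Jordan block of size $p$. In these cases (c) forces $p\nmid|G|$, which gives (a).

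Now assume (c), and suppose that the Sylow $p$-subgroups are cyclic. Fix $g$ and let $P$ be as in Lemma~\ref{lem:sylow}. If $g_u=1$, the complex in that lemma has zero differential, so $\eps_g=0$.

Otherwise put $N=|P|$, and choose a generator $h$ of $P$ such that $g_u=h^s$, where $s$ is a power of $p$ with $s\leq N/p$. Put $\theta=1-h$, so that $1-g_u=\theta^s$. Applying (c) to $h^{N/p}$ shows that
\[
\theta^{N-N/p}=(1-h^{N/p})^{p-1}
\]
annihilates $V$. Thus $V^{g_s}$ is a direct sum of $kP$-modules $k[\theta]/(\theta^m)$ with $m+s\leq N$. Lemmas~\ref{lem:cyclic} and~\ref{lem:sylow} give $\eps_g=0$, and Theorem~\ref{thm:criterion} gives (a).
\end{proof}

\subsection*{Small dimensions and long differentials}

Condition (c) of Theorem~\ref{thm:jordan} holds whenever $p>\dim V$. The next result shows that it is not sufficient in general, and that no lower bound on $p$ restores the HKR theorem.

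\begin{theorem}\label{thm:dimension}
If $p$ is odd and $\dim V\leq2$, then every finite subgroup of $\GL(V)$ has the HKR property. For every $p$, there is a finite subgroup of $\GL_3(k)$ for which~\eqref{eq:ss} has $d_2\neq0$.
\end{theorem}

\begin{proof}
Let $p$ be odd and $\dim V\leq2$. If $V=V^g\oplus(1-g)V$, then $\eps_g=0$. Otherwise $\dim V=2$, and $\theta=1-g$ is nonzero with square zero. Identify $V$ with $k[\theta]/(\theta^2)$. Each $z\in Z(g)$ acts as $\chi(z)(1+a(z)\theta)$, where $\chi$ is a multiplicative character and $a$ is an additive character. Let $z$ act on $X=k[\theta]/(\theta^3)$ as
\[
\chi(z)\bigl(1+a(z)\theta+\tfrac12a(z)^2\theta^2\bigr).
\]
This defines a module. Both $\theta X$ and $X/\theta^2X$ are copies of $V$, and the composite $\theta X\to X/\theta^2X$ is multiplication by $\theta$. So $\eps_g=0$ by Lemma~\ref{lem:splice}.

For the second claim, use Proposition~\ref{prop:heisenberg} if $p$ is odd. If $p=2$, apply Proposition~\ref{prop:freeblock} to any subgroup of $\GL_3(k)$ of order two.
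\end{proof}

\begin{theorem}\label{thm:long}
For every $r\geq1$, there is a linear action of an elementary abelian $p$-group of rank $r+2$ for which~\eqref{eq:ss} has a nonzero differential $d_s$ with $s\geq r+2$.
\end{theorem}

\begin{proof}
Take $G$, $g$, and $x\in V_g$ as in Proposition~\ref{prop:notpermanent}. Here $Z(g)=G$ and $\det$ is trivial. By~\eqref{eq:Kg}, the summand of~\eqref{eq:ss} indexed by $g$ is a shift of the spectral sequence of the algebra $\Kos(C_g)$.

The class $x$ lies in $E_2^{0,0}$. If $y\in E_i^{0,0}$, then (H4) gives $d_i(y^p)=p\,y^{p-1}d_iy=0$. By induction, $x^{p^r}$ survives to $E_{r+2}$. By Proposition~\ref{prop:notpermanent} and (H3), it is not killed by all later differentials.
\end{proof}

\subsection*{Symmetric groups}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let $g$ have $n_m$ cycles of length $m$. Then $Z(g)=\prod_m(\mathbb Z/m)\wr S_{n_m}$. Let $K_{(m)}$ be the complex $K_c$ for an $m$-cycle $c$ acting on $k^m$. Decomposing $V$ according to the cycles of $g$ gives
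\[
K_g\cong\bigotimes_mK_{(m)}^{\otimes n_m}.
\]
The group $S_{n_m}$ acts with the Koszul sign rule, because it acts by automorphisms of the algebra $S\otimes\Wedge V^*$. By Proposition~\ref{prop:cycle}, we have $\HHH^\bullet(\mathbb Z/m,K_{(m)})\cong M_m$. The theorem follows from Proposition~\ref{prop:decomposition}, the K\"unneth formula, and Lemma~\ref{lem:wreath}.
\end{proof}

\section{Computing the differentials}\label{sec:computations}

This section supplies the calculations used in Section~\ref{sec:main}.

\subsection*{Cyclic groups}

\begin{lemma}\label{lem:cyclic}
Let $P=\langle h\rangle$ be a cyclic $p$-group of order $N>1$. Put $\theta=1-h$ and $J_m=k[\theta]/(\theta^m)$ for $m\leq N$.
\begin{enumerate}
\item If $m+s\leq N$, then $[J_m\xrightarrow{\theta^s}J_m]$ has class zero.
\item The class of $[J_N\xrightarrow{\theta}J_N]$ spans $H^2(P,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
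In (1), the differential is zero if $m\leq s$. If $m>s$, apply Lemma~\ref{lem:splice} with $X=J_{m+s}$. Its submodule $\theta^sX$ and its quotient $X/\theta^mX$ are both isomorphic to $J_m$, and the map between them is multiplication by $\theta^s$. In (2), the complex is the beginning of the minimal free resolution of $k$.
\end{proof}

\begin{proposition}\label{prop:freeblock}
If $g\in G$ has order $p$ and has a Jordan block of size $p$, then $d_2$ is nonzero on the summand of $E_2^{0,n}$ indexed by $g$.
\end{proposition}

\begin{proof}
Put $Z=Z(g)$, $U=V_g$, and $W=V^g$. The summand in question is $(S(U)\otimes\det^{-1})^Z$. We construct an element $f$ of it and detect $d_2f$ on the subgroup $\langle g\rangle$.

The group $\langle g\rangle$ acts trivially on $U$, $W$, and $\det$. The restriction of $\eps_g$ to it therefore has the form $\beta\otimes\eta$, where $\beta$ spans $H^2(\langle g\rangle,k)$ and $\eta\in\Hom_k(U,W)$. Split $C_g$ according to the Jordan blocks of $g$. Lemma~\ref{lem:cyclic} shows that the rank of $\eta$ is the number of blocks of size $p$, so $\eta\neq0$. Choose $\lambda\in W^*$ with $\lambda\eta\neq0$, and let $D$ be the $k$-linear derivation of $S(U)$ that extends $\lambda\eta:U\to k$.

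By Lemma~\ref{lem:polarization} and (H2), if we restrict $d_2f$ to $\langle g\rangle$ and apply $\lambda$, we obtain $\pm\beta\otimes Df$. It thus suffices to find $f\in S(U)$ such that
\begin{equation}\label{eq:semi}
{}^zf=\det(z)f\ \text{ for all $z\in Z$},\qquad Df\neq0 .
\end{equation}

Let $Z_0$ be the kernel of the action of $Z$ on $U$. The submodules $(1-g)^iV$ filter $V$, and each subquotient is a quotient of $U$. So $Z_0$ acts unipotently on $V$, and $\det$ is a character of $Z/Z_0$.

The group $Z/Z_0$ acts faithfully on the fraction field $L$ of $S(U)$. By Hilbert's Theorem~90, there is a nonzero $f_0\in L$ with ${}^zf_0=\det(z)f_0$ for all $z$. After multiplying by the norm of a denominator, we may assume that $f_0\in S(U)$.

The extension $L/L^Z$ is separable, and $L^Z$ is the fraction field of $S(U)^Z$. Hence the nonzero derivation $D$ does not vanish on $S(U)^Z$. Choose an invariant $f_1$ with $Df_1\neq0$. Then $f_0$ or $f_0f_1$ satisfies~\eqref{eq:semi}.
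\end{proof}

\subsection*{The Heisenberg group}
Write $E_{ij}$ for the matrix units.

\begin{proposition}\label{prop:heisenberg}
Let $p$ be odd, and let $G\leq\GL_3(k)$ be the group of upper unitriangular matrices with entries in $\FF_p$. Then $d_2\neq0$ in~\eqref{eq:ss}.
\end{proposition}

\begin{proof}
Let $g=1+E_{13}$, which is central in $G$. Then $V^g=ke_1\oplus ke_2$ and $V_g=V/ke_1$. The image $x$ of $e_2$ in $V_g$ is invariant, and $\det$ is trivial. So $x$ defines an element of $E_2^{0,3}$ of weight one.

By (H2), $d_2x$ is the pullback of $\pm\eps_g$ along $kx\to V_g$. This pullback is the class of the complex $[V\xrightarrow{1-g}E]$, where $E=ke_1\oplus ke_2$. Its differential sends $e_3$ to $-e_1$.

Suppose that $d_2x=0$. Lemma~\ref{lem:splice} gives a four-dimensional module $X\supset V$ and an isomorphism $X/V^g\cong E$ that sends $e_3$ to $-e_1$. Choose $e_4\in X$ mapping to $-e_2$. In the basis $e_1,\dots,e_4$, the group $G$ acts by upper unitriangular matrices. The superdiagonal parts of the matrices of $a=1+E_{12}$ and $b=1+E_{23}$ are
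\[
\alpha=E_{12}+E_{34}\qquad\text{and}\qquad\beta=E_{23}.
\]
A triple commutator of unitriangular $4\times4$ matrices depends only on their superdiagonals, and is computed by the Lie bracket. Thus $[[a,b],a]$ acts on $X$ as
\[
1+[[\alpha,\beta],\alpha]=1+[E_{13}-E_{24},\,E_{12}+E_{34}]=1+2E_{14}\neq1 .
\]
This is impossible, since $G$ has nilpotency class two.
\end{proof}

\subsection*{Powers that do not lift}

\begin{proposition}\label{prop:notpermanent}
Let $r\geq1$ and $q=p^r$. There exist an elementary abelian $p$-group $G\leq\GL(V)$ of rank $r+2$, an element $g\in G$, and an invariant vector $x\in V_g$ such that $x^q\in S^q(V_g)^G$ does not come from $\HHH^0(G,\Kos^q(C_g))$.
\end{proposition}

\begin{proof}
Let $Q$ be elementary abelian of order $pq$. Let $\partial:F\to kQ$ be a map from a finitely generated free $kQ$-module onto the augmentation ideal. Put $V=F\oplus kQ$, and define
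\[
g(v,e)=(v,\,e+\partial v).
\]
Then $g$ has order $p$, commutes with $Q$, and does not lie in $Q$. Let $G=Q\times\langle g\rangle$. We have $V_g=F\oplus k$. Let $x$ be the image of $1\in kQ$, and let $\pi:V_g\to k$ be the projection. Then $x$ is invariant, $\pi$ is $Q$-linear, and $\pi(x)=1$.

The module $V$ has a basis that $Q$ permutes freely. Each term $S^{q-m}(V)\otimes\Wedge^mV$ of $K=\Kos^q(C_g)$ has a basis of monomials that $Q$ permutes up to sign. Let $R\leq Q$ be the stabilizer of the line through one monomial. The $q$ factors of that monomial, counted with multiplicity, form a union of free $R$-orbits. So $|R|$ divides $q$, and $R\neq Q$. Being a $p$-group, $R$ acts trivially on the line. Hence each term of $K$ is a direct sum of permutation modules $k[Q/R]$ with $R\neq Q$.

Let $\zeta\in H^\bullet(Q,k)$ be the product of the Bocksteins of all nonzero homomorphisms $Q\to\FF_p$. It is a nonzero element of a polynomial subring, so it is not nilpotent. It restricts to zero on every proper subgroup $R$, so it annihilates $H^\bullet(Q,k[Q/R])\cong H^\bullet(R,k)$. Since $K$ has at most $q+1$ nonzero terms, $\zeta^{q+1}$ annihilates $\HHH^\bullet(Q,K)$.

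Suppose that $x^q$ came from $y\in\HHH^0(G,K)$. Restrict $y$ to $Q$, and apply the chain map
\[
K\longrightarrow S^q(V_g)\xrightarrow{\;S^q(\pi)\;}k .
\]
The result is $1\in H^0(Q,k)$. The induced map on hypercohomology is linear over $H^\bullet(Q,k)$, so $\zeta^{q+1}=0$. This is a contradiction.
\end{proof}

\subsection*{A single cycle}

\begin{proposition}\label{prop:cycle}
Let $Z=\langle c\rangle$ be generated by an $m$-cycle acting on $k^m$. Then $\HHH^\bullet(Z,K_c)\cong M_m$ as bigraded vector spaces.
\end{proposition}

\begin{proof}
Here $C_c=[kZ\xrightarrow{1-c}kZ]$, and its kernel and cokernel are trivial modules of dimension one. So $Z$ acts on the cohomology of $K_c$ through $\det^{-1}$, where $\det(c)=(-1)^{m-1}$.

Suppose that $m$ is even and $p$ is odd. Then the Sylow $2$-subgroup of $Z$ is normal of order prime to $p$, and it has no nonzero invariants in $H^\bullet K_c$. Hence $\HHH^\bullet(Z,K_c)=0$.

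In all other cases $\det$ is trivial, so $K_c\cong\Kos(C_c)[-m]$. The Poincar\'e series of $H^\bullet(Z,k)$ is $h_m$. In weight zero the Koszul complex is $k$, which contributes $t^mh_m$.

In weight $d\geq1$, the complex $\Kos^d(C_c)$ has one-dimensional cohomology in degrees $-1$ and $0$, and no other cohomology. The map $\nabla$ is multiplication by $d$.

If $p\nmid d$, the chain map of Lemma~\ref{lem:polarization} is a quasi-isomorphism onto $C_c$. This is a complex of free modules, so its hypercohomology is the cohomology of its complex of invariants, $[k\xrightarrow{0}k]$. The contribution is $(t^{m-1}+t^m)w^d$.

If $p\mid d$, then $\Kos^d(C_c)$ is formal by Lemma~\ref{lem:polarization} and (H2). The contribution is $(t^{m-1}+t^m)h_mw^d$. Adding the contributions gives~\eqref{eq:Mm}.
\end{proof}

\end{document}
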